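\documentclass[10pt]{article}

\usepackage[a4paper]{geometry}
\usepackage{indentfirst}
\usepackage{amssymb, amsmath, amsthm}

\newtheorem{lemma}{\indent Lemma}
\newtheorem{theorem}{\indent Theorem}
\newenvironment{myproof}{\begin{proof}[\indent Proof]}{\end{proof}}

\newcommand{\bfa}{\mathbf{a}}
\newcommand{\bfb}{\mathbf{b}}
\newcommand{\bfc}{\mathbf{c}}
\newcommand{\bfe}{\mathbf{e}}
\newcommand{\bfg}{\mathbf{g}}
\newcommand{\bfh}{\mathbf{h}}
\newcommand{\bfp}{\mathbf{p}}
\newcommand{\bfq}{\mathbf{q}}
\newcommand{\bfu}{\mathbf{u}}
\newcommand{\bfv}{\mathbf{v}}
\newcommand{\bfw}{\mathbf{w}}
\newcommand{\bfx}{\mathbf{x}}
\newcommand{\bfy}{\mathbf{y}}
\newcommand{\bfz}{\mathbf{z}}
\newcommand{\bfo}{\mathbf{0}}

\begin{document}

\title{\textbf{Cancellation Conditions for Multisets}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract} Suppose that the multisets of size $k$ over $n$ elements are ranked so that shared members never affect a comparison. If no assignment of utilities explains the ranking, how many comparisons does it take to prove this? Conder, Marshall, and Slinko showed that the worst case $f(n, k)$ is either $n - 1$ or $n$, and found the former value in small cases. We decide between the two for every $n$, provided that $k \ge 414$. The answer is $n - 1$ when $n \le 4$ and $n$ when $n \ge 5$. For $n = 4$, we settle all $k$. \end{abstract}

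\section{Introduction} \label{intro}

Let $n \ge 3$ and $k \ge 2$. We identify the multisets of size $k$ over $n$ elements with the points of
\[S = \{\bfa \in \mathbb{Z}^n \mid a_i \ge 0 \text{ for all } i \text{ and } a_1 + a_2 + \cdots + a_n = k\}.\]
An \emph{order} on $S$ is a complete and transitive relation $\succeq$. It is \emph{consistent} when the outcome of comparing $\bfa$ with $\bfb$ is determined by $\bfa - \bfb$. This is the ``independence of equal submultisets'' of Sertel and Slinko \cite{SS}. The order is \emph{representable} when some vector of utilities $\bfw \in \mathbb{R}^n$ satisfies $\bfa \succeq \bfb \Leftrightarrow \bfw \cdot \bfa \ge \bfw \cdot \bfb$.

By linear programming duality \cite{KPS, Sc}, an order fails to be representable precisely when we can find distinct comparisons $\bfa_1 \succeq \bfb_1$, $\ldots$, $\bfa_m \succeq \bfb_m$, at least one of them strict, and positive integers $\lambda_1$, $\ldots$, $\lambda_m$ with $\sum \lambda_i \bfa_i = \sum \lambda_i \bfb_i$. We call this a \emph{violation} of \emph{length} $m$. The $m$-th \emph{cancellation condition} forbids such violations. It is then natural to ask how many of the cancellation conditions we really need. Let $f(n, k)$ be the least $m \ge 2$ such that every consistent order on $S$ which is not representable has a violation of length at most $m$.

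Questions of this kind go back to orders on the subsets of a finite set. There, Kraft, Pratt, and Seidenberg \cite{KPS} found the first non-representable consistent order. Fishburn \cite{F} began the study of the number of conditions required, and Conder and Slinko \cite{CS} refuted his conjecture on it. The survey \cite{Sl} covers this literature.

For multisets, Sertel and Slinko \cite{SS} proved that all consistent linear orders are representable when $n = 3$, and that this fails when $n \ge 4$. Conder, Marshall, and Slinko \cite{CMS} then introduced $f(n, k)$. They also introduced its analogue $g(n, k)$ for the \emph{almost representable} orders, those for which some non-constant $\bfw$ satisfies $\bfa \succeq \bfb \Rightarrow \bfw \cdot \bfa \ge \bfw \cdot \bfb$. They proved that $g(n, k) = n - 1$ and
\begin{equation} \label{known} n - 1 \le f(n, k) \le n \end{equation}
whenever $(n, k) \neq (5, 2)$, and they established that $f$ and $g$ coincide for small $n$ and $k$. This left open which value $f$ takes in general, and even whether it ever exceeds $g$.

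We show that the answer changes between four and five elements.

\begin{theorem} \label{four} For all $k \ge 2$, we have $f(4, k) = 3$. \end{theorem}

\begin{theorem} \label{five} For all $n \ge 5$ and all $k \ge 414$, we have $f(n, k) = n$. \end{theorem}

Together with the case $n = 3$, these determine $f(n, k)$ for every $n$ as soon as $k \ge 414$. We do not settle the pairs with $n \ge 5$ and $k < 414$. Both theorems hold whether or not ties are permitted, since our upper bound allows ties and our constructions avoid them.

We prove Theorem \ref{four} in Section \ref{n4}. The proof adapts the shrinking argument which Beluhov \cite{B} devised for orders on three-dimensional grids. Theorem \ref{five} comes from an explicit construction, given in Sections \ref{n5i} and \ref{n5ii}. Section \ref{further} discusses the remaining cases.

\section{Initial Observations} \label{init}

Let $\bfe_1$, $\bfe_2$, $\ldots$ denote standard basis vectors. Let $\Lambda$ be the lattice of all vectors in $\mathbb{Z}^n$ with coordinate sum zero, and let $d = n - 1$ be its rank.

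For a real vector $\bfx$ with coordinate sum zero, we write $\|\bfx\|$ for the sum of its positive coordinates. Equivalently,
\[\|\bfx\| = \frac{1}{2} \sum_i |x_i| = \max_{I \subseteq \{1, \ldots, n\}} \sum_{i \in I} x_i.\]
This is a norm, and the difference set of $S$ is $D = \{\bfu \in \Lambda \mid \|\bfu\| \le k\}$.

Fix a consistent order. A vector $\bfa - \bfb$ of $D$ is a \emph{gain} when $\bfa \succ \bfb$, a \emph{loss} when $\bfb \succ \bfa$, and a \emph{tie} otherwise. Comparisons with equal differences can be merged. So, as far as the least length is concerned, a violation is the same as a linear relation with positive rational coefficients between distinct nonzero vectors of $D$, none of them a loss and at least one of them a gain. We use the word in this sense from now on.

\begin{lemma} \label{circuit} The vectors of a shortest violation satisfy only one linear relation, up to scaling. In particular, its length is at most $n$. \end{lemma}

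\begin{myproof} Otherwise, they also satisfy a nonzero rational relation whose coefficients sum to zero. Add multiples of it to the violation, in each of the two directions, until some coefficient vanishes. This gives two shorter relations with nonnegative coefficients, and the violation is a convex combination of them. So one of them involves a gain, which is a contradiction. \end{myproof}

The next lemma is our source of long violations. We call a vector of $\mathbb{Z}^d$ \emph{axial} when at most one of its entries is nonzero, and \emph{definite} when its entries are all positive or all negative.

\begin{lemma} \label{crit} Let $n \ge 4$. Suppose that $\Lambda$ has a basis $\bfu_1$, $\ldots$, $\bfu_d$ contained in $D$, relative to which every vector of $D$ is axial or definite. Then $f(n, k) = n$. \end{lemma}

\begin{myproof} Declare a nonzero vector of $D$ to be a gain when it is a negative multiple of some $\bfu_i$, or when all of its coordinates in this basis are positive. For each nonzero $\bfy \in D$, exactly one of $\bfy$ and $-\bfy$ is a gain.

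Consider any relation with positive coefficients between gains. Negative multiples of the $\bfu_i$ cannot sum to zero, so the relation involves a gain with all coordinates positive. To cancel it, the relation must also involve a negative multiple of every $\bfu_i$. Hence it has at least $d + 1 = n$ distinct terms.

Put $\bfa \succ \bfb$ when $\bfa - \bfb$ is a gain. This is a tournament on $S$. A directed triangle would give a relation with at most three terms, and so the tournament is a consistent linear order. It has no violations of length less than $n$.

Finally, $D$ contains the $\binom{n}{2} > d$ pairwise non-parallel vectors $\bfe_i - \bfe_j$ with $i < j$. One of them is not axial, so some gain has all coordinates positive. It forms a violation with $-\bfu_1$, $\ldots$, $-\bfu_d$. Thus $f(n, k) \ge n$, and Lemma \ref{circuit} gives the reverse inequality. \end{myproof}

\section{Four Elements} \label{n4}

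Here, we prove Theorem \ref{four}. The plan follows \cite{B}, as do the octahedron in Lemma \ref{oct}, the doubling in Lemma \ref{diag}, and the closing comparison of determinants. We need to accommodate ties and a different norm, and so we give all details.

Let $n = 4$. By \eqref{known} and Lemma \ref{circuit}, it suffices to rule out a consistent order whose shortest violations have length four. Suppose that one exists.

Let $\bfu_1$, $\bfu_2$, $\bfu_3$, $\bfu_4$ form a violation. Write $s_i$ for the absolute value of the determinant of the three vectors other than $\bfu_i$, computed in a basis of $\Lambda$. By Lemma \ref{circuit}, the $s_i$ are positive integers and the violation is a multiple of $\sum s_i \bfu_i = \bfo$. We call $s = s_1 + s_2 + s_3 + s_4$ its \emph{volume}. Choose a violation of least volume, and number its vectors so that $s_4$ is the largest $s_i$.

Every nonzero $\bfv \in \Lambda$ satisfies a unique relation
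\begin{equation} \label{rel} \bfv + \lambda_1 \bfu_1 + \lambda_2 \bfu_2 + \lambda_3 \bfu_3 + \lambda_4 \bfu_4 = \bfo, \qquad \min_i \lambda_i = 0. \end{equation}
If $\lambda_j$ is the only vanishing coefficient, then the four vectors in this relation have volume $s_j(1 + \sum \lambda_i)$, by Cramer's rule. We call $\bfv$ \emph{cheap} when this volume is less than $s$, or when at least two of the $\lambda_i$ vanish.

\begin{lemma} \label{cheap} There is no nonzero $\bfv \in D$ such that both $\bfv$ and $-\bfv$ are cheap. \end{lemma}

\begin{myproof} It is enough to see that the relation \eqref{rel} of $\bfv$ or that of $-\bfv$ is a violation, since it would then be shorter than ours or of smaller volume. This is clear when one of $\pm \bfv$ is a gain.

Suppose that both are ties. The sum of their two relations is a positive multiple of $\sum s_i \bfu_i = \bfo$. So each $\bfu_i$ occurs in at least one of them, and one of the $\bfu_i$ is a gain. \end{myproof}

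For the next two lemmas, we use coordinates relative to $\bfu_1$, $\bfu_2$, $\bfu_3$.

\begin{lemma} \label{oct} Let $\bfv = v_1 \bfu_1 + v_2 \bfu_2 + v_3 \bfu_3$ be a vector of $\Lambda$ with $|v_1| + |v_2| + |v_3| \le 1$, distinct from $\bfo$, $\pm \bfu_1$, $\pm \bfu_2$, $\pm \bfu_3$. Then $v_1$, $v_2$, $v_3$ are all positive or all negative. \end{lemma}

\begin{myproof} Suppose not. We have $\bfv \in D$ by convexity, and $-\bfv$ satisfies the same hypotheses as $\bfv$. By Lemma \ref{cheap}, it remains to show that $\bfv$ is cheap.

If no $v_i$ is positive, then one of them is zero. So $\bfv + \sum |v_i| \bfu_i = \bfo$ has at most three terms, as needed.

Otherwise, put $v_4 = 0$ and let $\tau = v_j/s_j > 0$ be the greatest of the ratios $v_i/s_i$. The coefficients in \eqref{rel} are $\lambda_i = \tau s_i - v_i$, and $\lambda_j = 0$. Now $\sum v_i \ge v_j - (1 - v_j)$. Also $v_j < 1$ and $2s_j \le s_j + s_4 < s$. Therefore
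\[s_j \Big(1 + \sum \lambda_i\Big) = v_j s + s_j \Big(1 - \sum v_i\Big) \le v_j s + 2s_j(1 - v_j) < s. \qedhere\]
\end{myproof}

\begin{lemma} \label{diag} Let $p = s_4$. Then $s_1 = s_2 = s_3 = 1$, and so $\bfu_1 + \bfu_2 + \bfu_3 + p\bfu_4 = \bfo$. \end{lemma}

\begin{myproof} Let $G$ be the quotient of $\Lambda$ by the sublattice which $\bfu_1$, $\bfu_2$, $\bfu_3$ generate. We view it as a subgroup of $(\mathbb{R}/\mathbb{Z})^3$, of order $p$.

A nonzero element of $G$ with a zero coordinate would have a representative in $[-1/2, 1/2]^3$ contradicting Lemma \ref{oct}. So every nonzero element has a representative in $(0, 1)^3$. We claim that its three coordinates are always equal.

Suppose not, and choose such a representative $\bfx$ with $\max x_i - \min x_i$ as large as possible. No $x_i$ equals $1/2$, since then $2\bfx$ would be zero in $G$ and $\bfx$ would be $(1/2, 1/2, 1/2)$. Nor do the $x_i$ all lie on the same side of $1/2$, since then $2\bfx$ or $2\bfx - (1, 1, 1)$ would be a better choice.

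Hence $\bfx$ is congruent to some $\bfy \in (-1/2, 1/2)^3$ whose coordinates are nonzero and not all of one sign. Lemma \ref{oct} gives $\sum |y_i| > 1$. The vector $\bfy'$ with $y'_i = 2y_i - \operatorname{sgn} y_i$ also belongs to $\Lambda$. Its signs are opposite to those of $\bfy$, and $\sum |y'_i| = 3 - 2\sum |y_i| < 1$. This contradicts Lemma \ref{oct} and proves the claim.

So $G$ is generated by $(1/p, 1/p, 1/p)$. The coordinates $s_1/p$, $s_2/p$, $s_3/p$ of $-\bfu_4$ lie in $(0, 1]$ and are congruent modulo $1$. It follows that $s_1 = s_2 = s_3$.

Suppose that $s_1 > 1$. Then $\bfv = \bfu_4/s_1 = -(\bfu_1 + \bfu_2 + \bfu_3)/p$ belongs to $D$. Its relation has volume $p + 3 < s$, while that of $-\bfv$ has just two terms. This contradicts Lemma \ref{cheap}. \end{myproof}

Consider now $\bfv = \bfu_1 + \bfu_4$. The relation of $-\bfv$ has three terms. That of $\bfv$ is $\bfv + \bfu_2 + \bfu_3 + (p - 1)\bfu_4 = \bfo$, which has three terms when $p = 1$ and volume $p + 2 < s$ otherwise. By Lemma \ref{cheap}, we get that $\bfv \notin D$. The same goes for $\bfu_2 + \bfu_4$ and $\bfu_3 + \bfu_4$.

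So for each $i \le 3$ there is a linear function $\ell_i$, the sum of some of the four standard coordinates, with $\ell_i(\bfu_i + \bfu_4) > k$. Since $|\ell_i| \le k$ on $D$, both $\ell_i(\bfu_i)$ and $\ell_i(\bfu_4)$ are positive. By Lemma \ref{diag}, the values of $\ell_i$ at the other two $\bfu$'s have sum less than $-k$. So both of them are negative. Thus the matrix $M = (\ell_i(\bfu_j))_{i, j \le 3}$ has the form
\[M = \begin{pmatrix} a_1 & -b_{12} & -b_{13} \\ -b_{21} & a_2 & -b_{23} \\ -b_{31} & -b_{32} & a_3 \end{pmatrix},\]
where all $a_i$ and $b_{ij}$ are positive integers. Its $i$-th row sum is $-p\,\ell_i(\bfu_4) \le -p$.

\begin{lemma} \label{det} For every such matrix, $|\det M| > 2p$. \end{lemma}

\begin{myproof} Suppose first that $a_i a_j \ge b_{ij} b_{ji}$ for some $i \neq j$, say for $i = 1$ and $j = 2$. The cofactors of the third column are
\[b_{21} b_{32} + a_2 b_{31} \ge 2, \qquad a_1 b_{32} + b_{12} b_{31} \ge 2, \qquad a_1 a_2 - b_{12} b_{21} \ge 0.\]
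Add the first two columns to the third one and expand along it. We get $\det M \le -4p$.

Otherwise, $a_1 a_2 a_3 < a_1 b_{23} b_{32}$. The remaining four terms of the determinant then give
\[-\det M > a_2 b_{13} b_{31} + a_3 b_{12} b_{21} + b_{12} b_{23} b_{31} + b_{13} b_{32} b_{21} \ge 2(b_{12} + b_{13}) > 2p. \qedhere\]
\end{myproof}

On the other hand, the first three standard coordinates identify $\Lambda$ with $\mathbb{Z}^3$. In these coordinates, each $\ell_i$ is given up to sign by a vector of zeros and ones. A $3 \times 3$ matrix of zeros and ones has determinant at most $2$ in absolute value. Hence $|\det M| \le 2s_4 = 2p$. This contradicts Lemma \ref{det}, and Theorem \ref{four} follows.

\section{Five or More Elements I} \label{n5i}

We turn to Theorem \ref{five}, for which we need a basis as in Lemma \ref{crit}. In this section, we find $d$ real vectors which have the required property with room to spare, but which are linearly dependent. In the next one, we scale them and perturb them into a basis of $\Lambda$.

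Let $r = n - 2 \ge 3$, so that $d = r + 1$. Define
\[\bfp_i = \bfe_i - \tfrac{1}{2} \bfe_{i + 1} - \tfrac{1}{2} \bfe_{i + 2} \quad (1 \le i < r), \qquad \bfp_r = \bfe_r - \bfe_{r + 2}.\]
Each of these vectors has norm $1$. Their sum is
\[\bfq = \bfe_1 + \tfrac{1}{2} \bfe_2 - \tfrac{1}{2} \bfe_{r + 1} - \bfe_{r + 2},\]
of norm $3/2$.

Given $\bfz \in \mathbb{R}^r$, let $\bfy = \sum z_i \bfp_i$, and put $z_0 = z_{-1} = 0$. Then
\begin{equation} \label{coords} y_j = z_j - \tfrac{1}{2} z_{j - 1} - \tfrac{1}{2} z_{j - 2} \quad (1 \le j \le r), \qquad y_{r + 1} = -\tfrac{1}{2} z_{r - 1}, \qquad y_{r + 2} = -z_r. \end{equation}
The partial sums $Y_j = y_1 + \cdots + y_j$ satisfy
\begin{equation} \label{partial} Y_j = z_j + \tfrac{1}{2} z_{j - 1} \quad (1 \le j \le r), \qquad Y_{r + 2} = 0, \qquad |Y_j| \le \|\bfy\|. \end{equation}

\begin{lemma} \label{short} Suppose that $z_1$, $\ldots$, $z_r$ are congruent modulo $1$ but not all equal, and that $\|\bfy\| \le 1$. Then $\bfz = \pm \bfe_j$ for some $j$. \end{lemma}

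\begin{myproof} Throughout, we use that the positive coordinates of $\bfy$ have sum at most $1$. We may replace $\bfz$ with $-\bfz$ when convenient.

Suppose first that the $z_i$ are integers. Let $z_j$ be the first nonzero one, and assume that it is positive. Then $y_j = z_j$, so $z_j = 1$ and no other coordinate of $\bfy$ is positive. Hence the partial sums decrease weakly from $Y_j = 1$ to $Y_{r + 2} = 0$. If $j < r$, then $0 \le z_{j + 1} + 1/2 \le 1$ gives $z_{j + 1} = 0$. All later partial sums therefore lie in $[0, 1/2]$, and \eqref{partial} shows one by one that all later $z_i$ vanish. Thus $\bfz = \bfe_j$.

Suppose next that the $z_i$ are not integers. We derive a contradiction. Let $\varphi = z_1$, let $j$ be the first index with $z_j \neq \varphi$, and assume that $z_j \ge \varphi + 1$. If $\varphi > 0$, then $Y_j > 1$, which is impossible. Since $y_1 = \varphi$, we conclude that $-1 < \varphi < 0$.

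We have $y_j = z_j - \varphi/2$ when $j = 2$, and $y_j = z_j - \varphi$ when $j \ge 3$. Either way, $y_j \le 1$ forces $z_j = \varphi + 1$, and then $y_j \ge 1 - |\varphi|/2$. So every other coordinate of $\bfy$ is at most $|\varphi|/2$, which is less than $1/2$.

If $j = r$, then $y_r = 1$ and $y_{r + 1} = |\varphi|/2 > 0$, which is impossible. So $j < r$. From $-z_r = y_{r + 2} \le |\varphi|/2$, we get $z_r \ge \varphi + 1$. Let $l$ be the first index after $j$ with $z_l \ge \varphi + 1$. One of $z_{l - 1}$ and $z_{l - 2}$ is at most $\varphi$, and the other one is at most $\varphi + 1$. Hence $y_l \ge 1/2$, a contradiction. \end{myproof}

We complete our family with $\bfp_d = -\frac{2}{3} \bfq$, which also has norm $1$. For $\bfc \in \mathbb{Z}^d$, define $\Phi(\bfc) = \sum_{i = 1}^d c_i \bfp_i$. Then
\begin{equation} \label{zmu} \Phi(\bfc) = \sum_{i = 1}^r z_i \bfp_i, \qquad \text{where} \quad \mu = \tfrac{2}{3} c_d \quad \text{and} \quad z_i = c_i - \mu. \end{equation}

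\begin{lemma} \label{gap} If $\bfc \in \mathbb{Z}^d$ is neither axial nor definite, then $\|\Phi(\bfc)\| \ge 7/6$. \end{lemma}

\begin{myproof} Since $6\Phi(\bfc) \in \Lambda$, the norm is a multiple of $1/6$. So it suffices to show that $\|\Phi(\bfc)\| \le 1$ makes $\bfc$ axial or definite.

Suppose that $c_1 = \cdots = c_r$. Then $\Phi(\bfc) = (c_1 - \mu)\bfq$, and so $|c_1 - \mu| \le 2/3$. If $c_1 = 0$, then $\bfc$ is axial. Otherwise, $\mu$ has the same sign as $c_1$, and $\bfc$ is definite.

In all other cases, Lemma \ref{short} gives $\bfz = \pm \bfe_j$. So $\mu$ is an integer, and $3\mu = 2c_d$ shows that it is even. If $\mu = 0$, then $\bfc$ is axial. If $|\mu| \ge 2$, then $c_1$, $\ldots$, $c_r$ are all within $1$ of $\mu$, and $\bfc$ is definite. \end{myproof}

\section{Five or More Elements II} \label{n5ii}

We look for an isomorphism $\mathbb{Z}^d \to \Lambda$ of the form $t\Phi + E$, with $t$ large. For this, we choose bases in which $\Phi$ is strictly triangular and let $E$ be the identity matrix in them. The device is familiar from the geometry of numbers. What needs care is to bound $E$ independently of $n$.

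On the side of $\Lambda$, let
\[\bfh_j = 2(\bfp_j + \cdots + \bfp_r) = 2\bfe_j + \bfe_{j + 1} - \bfe_{r + 1} - 2\bfe_{r + 2} \quad (1 \le j < r),\]
and let $\bfh_r = \bfe_r - \bfe_{r + 2}$ and $\bfh_{r + 1} = \bfe_1 - \bfe_2$. All of these have norm at most $3$.

\begin{lemma} \label{basis} The vectors $\bfh_1$, $\ldots$, $\bfh_{r + 1}$ form a basis of $\Lambda$. \end{lemma}

\begin{myproof} We work modulo the subgroup which they generate. From $\bfh_{r + 1}$, we get $\bfe_1 \equiv \bfe_2$. The differences $\bfh_j - \bfh_{j + 1} = 2\bfe_j - \bfe_{j + 1} - \bfe_{j + 2}$, for $j \le r - 2$, then give $\bfe_1 \equiv \cdots \equiv \bfe_r$. Next, $\bfh_r$ gives $\bfe_{r + 2} \equiv \bfe_1$, and $\bfh_1$ gives $\bfe_{r + 1} \equiv \bfe_1$. So these $d$ vectors generate $\Lambda$. \end{myproof}

On the side of $\mathbb{Z}^d$, let
\[\bfg_0 = (2, \ldots, 2, 3), \qquad \bfg_1 = (1, \ldots, 1, 1), \qquad \bfg_j = \bfe_j + \cdots + \bfe_r \quad (2 \le j \le r).\]
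These form a basis, because every $\bfc \in \mathbb{Z}^d$ can be written as
\begin{equation} \label{expand} \bfc = (c_d - c_1) \bfg_0 + (3c_1 - 2c_d) \bfg_1 + \sum_{j = 2}^r (c_j - c_{j - 1}) \bfg_j. \end{equation}

Define the linear map $E$ by $E(\bfg_j) = \bfh_{j + 1}$ for $0 \le j \le r$. Observe that
\[\Phi(\bfg_0) = \bfo, \qquad \Phi(\bfg_1) = \tfrac{1}{6} \bfh_1, \qquad \Phi(\bfg_j) = \tfrac{1}{2} \bfh_j \quad (2 \le j < r), \qquad \Phi(\bfg_r) = \bfh_r.\]
Let $t$ be a multiple of $6$, and let $\Psi = t\Phi + E$. Then $\Psi(\bfg_0) = \bfh_1$, and for $j \ge 1$ the vector $\Psi(\bfg_j)$ is $\bfh_{j + 1}$ plus an integer multiple of $\bfh_j$. By Lemma \ref{basis}, $\Psi$ is an isomorphism from $\mathbb{Z}^d$ onto $\Lambda$.

\begin{lemma} \label{error} If $\bfc \in \mathbb{Z}^d$ is not definite, then $\|E(\bfc)\| \le 27 \|\Phi(\bfc)\|$. \end{lemma}

\begin{myproof} Let $\bfy = \Phi(\bfc)$ and $\nu = \|\bfy\|$. Take $\mu$ and $\bfz$ as in \eqref{zmu}, and put $\delta_j = z_j - z_{j - 1}$. The coefficients in \eqref{expand} are $\mu/2 - z_1$, $3z_1$, and $\delta_2$, $\ldots$, $\delta_r$. We bound them in turn.

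First, $|z_1| = |y_1| \le \nu$.

Second, \eqref{partial} gives $|z_j| \le \nu + |z_{j - 1}|/2$, and so $|z_j| \le 2\nu$ for all $j$. Since $\bfc$ is not definite, $c_j c_d \le 0$ for some $j \le r$. For this $j$, we have $|\mu| \le |z_j| \le 2\nu$.

Third, \eqref{coords} says that $y_j = \delta_j + \delta_{j - 1}/2$ for $1 \le j \le r$, with $\delta_0 = 0$. Summing, we get $\sum |\delta_j| \le 2 \sum |y_j| \le 4\nu$.

Thus the absolute values of the coefficients sum to at most $2\nu + 3\nu + 4\nu = 9\nu$. Since $\|\bfh_j\| \le 3$ for all $j$, the result follows. \end{myproof}

Now let $k \ge 414$. Choose $t$ to be the greatest multiple of $6$ with $t \le k - 27$, so that $t \ge k - 32$. The vectors $\bfu_i = \Psi(\bfe_i)$, for $1 \le i \le d$, form a basis of $\Lambda$. The vector with coordinates $\bfc$ in this basis is $\Psi(\bfc)$.

No $\bfe_i$ is definite, and $\|\Phi(\bfe_i)\| = 1$. So Lemma \ref{error} gives $\|\bfu_i\| \le t + 27 \le k$, and our basis is contained in $D$.

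On the other hand, let $\bfc$ be neither axial nor definite. By Lemmas \ref{gap} and \ref{error},
\[\|\Psi(\bfc)\| \ge (t - 27) \|\Phi(\bfc)\| \ge \tfrac{7}{6} (k - 59) > k.\]
So $\Psi(\bfc) \notin D$. Lemma \ref{crit} now applies, and the proof of Theorem \ref{five} is complete.

\section{Small Multisets and Further Work} \label{further}

It may help to see the smallest case written out. For $n = 5$, our basis is
\begin{align*}
\bfu_1 &= (t - 2,\ -t/2 + 5,\ -t/2 + 2,\ -2,\ -3), \\
\bfu_2 &= (-1,\ t + 1,\ -t/2 + 1,\ -t/2,\ -1), \\
\bfu_3 &= (1,\ -1,\ t,\ 0,\ -t), \\
\bfu_4 &= (-2t/3 + 2,\ -t/3 - 3,\ -2,\ t/3 + 1,\ 2t/3 + 2).
\end{align*}
One shortest violation is
\[(2, 1, 0, -1, -2) + 2(-\bfu_1) + 2(-\bfu_2) + 2(-\bfu_3) + 3(-\bfu_4) = \bfo.\]

We made no attempt to optimise the constant $414$. However, our estimates rely on a fixed perturbation being small next to $k$, and so they cannot reach the smallest sizes. Is it true, for each fixed $k \ge 2$, that $f(n, k) = n$ for all sufficiently large $n$? By Theorem \ref{five}, only finitely many values of $k$ remain to be considered. A positive answer would therefore determine $f$ at all but finitely many pairs.

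Finally, the orders we construct reverse the basis vectors of a representable order and leave all other directions alone. Whenever $f(n, k) = n$, is this witnessed by an order of that simple kind?

\end{document}
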